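# The C\*-envelopes of Nevanlinna–Pick interpolation in $\mathbb C+BH^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal Q$ be the quotient of $\mathbb C+BH^\infty$ by the ideal of functions vanishing at $n$ nodes. For every inner function $B$ of degree at least two and every set of nodes, we show that $C^*_e(\mathcal Q)$ is either a full matrix algebra or a non-exact C\*-algebra, and we determine which. Suppose that $n\ge3$ and no node is a zero of $B$. Then the envelope is non-exact, except for one explicit family of triples with $\deg B=2$. If moreover $n\ge\deg B+2$, we identify the envelope inside the matrices over Brown's noncommutative Grassmannian.

## 1. Introduction

For an inner function $\theta$, put $K_\theta=H^2\ominus\theta H^2$. We write a finite Blaschke product with zeros $a_j$ as $\theta=p_\theta/q_\theta$, where $p_\theta=\prod(z-a_j)$ and $q_\theta=\prod(1-\bar a_jz)$. Then $K_\theta=\mathcal P_{\deg\theta}/q_\theta$, where $\mathcal P_j$ denotes the polynomials of degree less than $j$.

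Fix an inner function $B$ of degree $m=\dim K_B\in\{2,3,\dots,\infty\}$ and a set $Z=\{z_1,\dots,z_n\}$ of distinct points of $\mathbb D$. Put
$$H^\infty_B=\mathbb C+BH^\infty,\qquad \mathcal Q=H^\infty_B/\{f:f|_Z=0\},\qquad b_i=B(z_i),\qquad N=\#\{i:b_i\neq0\}.$$
The matrix norms of $\mathcal Q$ encode matrix-valued interpolation on $Z$.

### Previous results

Raghupathi [R], extending Davidson, Paulsen, Raghupathi and Singh [DPRS], proved that scalar interpolation is decided by the Pick matrices of the kernels
$$v(z)\overline{v(w)}+\frac{B(z)\overline{B(w)}}{1-z\bar w},\qquad v\in K_B,\ \|v\|=1.\tag{1}$$
Davidson and Hamilton [DH] extended the scalar theory to all unital weak\*-closed subalgebras of $H^\infty$. For the matrix theory, the following was known.

* If $N<n$ and $m\le N$, then $C^*_e(\mathcal Q)=M_{N+m}$, so the kernels (1) do not decide the matrix problem [R].
* For $B=z^2$, the envelope is computed in [DPRS] when $0\in Z$. That paper also shows that the kernels (1) fail for *some* triple of nonzero nodes. Matrix-valued kernels of all sizes suffice, by Ball, Bolotnikov and ter Horst [BBH].
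* For $N=n$, the strongest results I know are those of Ben Ayun and Shamovich [BS]. For $B$ with zeros $0$ and $1/\sqrt2$, they show that *there exist four nodes* for which $C^*_e(\mathcal Q)$ is infinite-dimensional. For $B$ with two simple zeros $0,\lambda$, they embed $\mathcal Q$ completely isometrically in $M_n(G_2^{nc})$, which gives a candidate for the envelope.

Here $G_m^{nc}$ is Brown's noncommutative Grassmannian: the universal unital C\*-algebra generated by the entries of an $m\times m$ projection $\mathbf P$. For comparison, the envelope for $n\ge3$ nodes in an annulus is $M_n(C(\mathbb T))$ [MP].

### New results

Call $Z$ **balanced** if $m=2$, $N=n=3$, and
$$R(z):=q_B(z)^{-3}\prod_{i=1}^3(z-z_i)(1-\bar z_iz)\quad\text{belongs to }H^\infty_B.$$
For $B=z^2$ this means $\sum(\bar z_i+1/z_i)=0$. An equilateral triangle centred at $0$ is an example.

Let $\mathcal C$ be the universal unital C\*-algebra generated by two self-adjoint contractions. Every singly generated unital C\*-algebra is a quotient of $\mathcal C$.

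**Theorem A.**

**(a)** If $1\le N<n$, then $C^*_e(\mathcal Q)\cong M_{N+\min(m,N)}$. If $N=0$, then $\mathcal Q=\mathbb C$.

**(b)** If $N=n\le2$, or if $Z$ is balanced, then $C^*_e(\mathcal Q)\cong M_n$. For balanced $Z$, matrices $W_1,W_2,W_3$ have an interpolant of norm at most one with entries in $H_B^\infty$ if and only if
$$\left[\frac{1-W_iW_j^*}{1-b_i\bar b_j}\right]\ge0.$$

**(c)** In every other case, $M_n(\mathcal C)$ is a quotient of $C^*_e(\mathcal Q)$. The envelope is not exact, and for every $k\ge1$ there are continuum many inequivalent boundary representations of dimension $nk$.

Suppose that $N=n$ and $m<\infty$. Fix an orthonormal basis $\epsilon_1,\dots,\epsilon_m$ of $K_B$. For an $m\times m$ projection $P$ over a unital C\*-algebra, define
$$\mathbf K_{ij}=\sum_{s,t}\epsilon_s(z_i)P_{st}\overline{\epsilon_t(z_j)}+\frac{b_i\bar b_j}{1-z_i\bar z_j},\qquad \pi_P(f)=\mathbf K^{-1/2}\operatorname{diag}(f(z_i))\,\mathbf K^{1/2}.\tag{2}$$
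The second summand makes the positive matrix $\mathbf K$ invertible.

**Theorem B.** If $N=n\ge m+2$, then $C^*_e(\mathcal Q)$ is the C\*-subalgebra of $M_n(G_m^{nc})$ generated by $\pi_{\mathbf P}(\mathcal Q)$. For $m=2$, the hypothesis $n\ge4$ cannot be weakened to $n\ge3$.

**Corollary C.** The scalar kernels (1) determine all matrix norms of $\mathcal Q$ if and only if $\dim\mathcal Q\le2$ or $Z$ is balanced. In case (c), no family of completely contractive representations of bounded dimension determines them. In particular, matrix kernels of bounded size never suffice in that case.

When $n\le m+1$ in case (c), we obtain the stated quotient but do not identify the whole envelope.

### Standard tools

* **Pick's theorem**, including its matrix form [AM]. A solvable scalar problem has a finite Blaschke product as a solution. The Pick matrix of an inner function of degree $m$ at $N$ points has rank $\min(m,N)$.
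* **Sarason's theorem** [Sa]. Compression to $K_\theta$ is completely isometric on $H^\infty/\theta H^\infty$.
* **Arveson's dilation theorem** [Ar]. A unital completely contractive representation of a unital subalgebra of a C\*-algebra is a compression of a \*-representation of that C\*-algebra.

A unital completely contractive representation $\pi$ of $\mathcal Q$ is *maximal* if its space reduces every such representation that compresses to $\pi$. A maximal representation extends to a \*-representation of $C^*_e(\mathcal Q)$, which is a boundary representation when it is irreducible [DM]. As in [BS], we study the envelope by constructing maximal representations.

## 2. Two elementary cases

**Proof of Theorem A(a).** The case $N=0$ is clear. Otherwise let $E$ be the Blaschke product of the $N$ nodes with $b_i\ne0$. The ideal is $BEH^\infty$, so $\mathcal Q$ acts completely isometrically on $K_{BE}=K_B\dotplus K_E$. For $f=\lambda+Bh$, the operator $M_f^*$ equals $\bar\lambda$ on $K_B$. It equals $\overline{f(z_i)}$ on the Szegő kernel $k_{z_i}\in K_E$.

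Let $\mathcal S=P_{K_B}K_E$. The Gram matrix of the vectors $P_{K_B}k_{z_i}$ is the Pick matrix of $B$, so $\dim\mathcal S=\min(m,N)$. The decomposition
$$K_{BE}=(\mathcal S\dotplus K_E)\oplus(K_B\ominus\mathcal S)$$
is orthogonal, and both summands are invariant under every $M_f^*$. The second carries a multiple of the character $f\mapsto\lambda$, which is also a compression of the first. Hence the first summand is completely isometric.

A projection commuting with the algebra on the first summand preserves the joint eigenspaces $\mathcal S$ and $\mathbb Ck_{z_i}$. No two Szegő kernels are orthogonal, so this projection or its complement annihilates $K_E$. It commutes with $P_{\mathcal S}$, so it also annihilates $\mathcal S=P_{\mathcal S}K_E$. The representation is therefore irreducible. Since matrix algebras are simple, (a) follows. ∎

**The case $\dim\mathcal Q=2$.** Represent a nontrivial idempotent of $\mathcal Q$ as $f=\begin{pmatrix}1&T\\0&0\end{pmatrix}$. By the polar decomposition and the spectral theorem,
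$$\|W_1\otimes f+W_2\otimes(1-f)\|=\sup_{t\in\operatorname{sp}|T|}\left\|\begin{pmatrix}W_1&t(W_1-W_2)\\0&W_2\end{pmatrix}\right\|.$$
The norm on the right is even and convex in $t$, so the supremum occurs at $t=\|T\|$. Thus $\|f\|$ determines all matrix norms. The Schwarz–Pick lemma gives $\|f\|>1$, so $T\ne0$ and $C^*_e(\mathcal Q)=M_2$. This proves (b) for $n=2$, and $n=1$ is trivial.

## 3. Models

From now on $N=n$, unless stated otherwise.

### Reduction to continuous functions

We use the Möbius normalisation of [DPRS]. Let $F=X+BG\in M_k(H^\infty_B)$ have norm less than one, with $X$ constant. Compression to $K_B$ gives $\|X\|<1$. Let $\Psi$ be a Möbius automorphism of the matrix ball with $\Psi(X)=0$. Then $\Psi\circ F=BF_0$ with $\|F_0\|<1$.

Keeping its values on $Z$ and the strict norm bound, we may take $F_0$ to have entries in the disc algebra $A(\mathbb D)$: use $F_0(rz)$ plus a small polynomial. If $B'$ is a nonconstant inner function agreeing with $B$ on $Z$, then $\Psi^{-1}\circ(B'F_0)\in M_k(H^\infty_{B'})$ has norm less than one and agrees with $F$ on $Z$.

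Thus $\mathcal Q$ depends, completely isometrically, only on $Z$ and the values $b_i$. If $m=\infty$, Pick's theorem lets us replace $B$ by a finite Blaschke product, necessarily of degree at least $n$. **We therefore assume $m<\infty$.** The same argument shows that $\mathcal Q=A/I$ completely isometrically, where
$$A=\mathbb C+BA(\mathbb D),\qquad I=\{f\in A:f|_Z=0\}.$$

Let $E$ be the Blaschke product of $Z$. Choose a polynomial $g$ with $g(z_i)=1/b_i$, and put $e=1-Bg$. Then
$$I=\mathbb Ce+BEA(\mathbb D).$$
For $\zeta\in\mathbb C$, let $\delta_\zeta\in K_E$ represent the functional $x\mapsto(q_Ex)(\zeta)$. It depends polynomially on $\bar\zeta$.

### Model representations

Write $H_k^2=H^2\otimes\mathbb C^k$ and $L^2_k=L^2\otimes\mathbb C^k$. A *model* is a space $\mathcal M=\mathcal W\oplus BH^2_k$ with $\mathcal W\subset K_B\otimes\mathbb C^k$. Put
$$\mathcal N=\mathcal M\cap EH^2_k,\qquad\mathcal K=\mathcal M\ominus\mathcal N,\qquad\pi_{\mathcal M}(f)=P_{\mathcal K}M_f|_{\mathcal K}.$$
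This is a completely contractive representation of $\mathcal Q$ of dimension $nk$. The elements of $\mathcal K\subset K_{BE}\otimes\mathbb C^k$ are rational.

Let $P$ be the projection onto $\mathcal W$, and let $\kappa:\mathcal K\to(\mathbb C^k)^n$ be evaluation on $Z$. Then $\kappa\kappa^*=\mathbf K$, and the unitary $\mathbf K^{-1/2}\kappa$ carries $\pi_{\mathcal M}$ to $\pi_P$. In particular, $\pi_P$ is contractive on the data $(W_i)$ exactly when $[(1-W_iW_j^*)\otimes\mathbf K_{ij}]\ge0$.

If $\mathcal M=\mathcal X+BH_k^2$ for a subspace $\mathcal X$, then
$$\mathcal N=e\mathcal X+BEH^2_k=\operatorname{span}I\mathcal M.\tag{3}$$
Indeed, if $x+Bh$ vanishes on $Z$, then so does $x+Bh-ex=B(h+gx)$. For the second equality, use $BEh=e(BEh)+BE(Bgh)$.

**Lemma 1.** Suppose that $F\in M_{s,t}(H_B^\infty)$ has norm one in $M_{s,t}(\mathcal Q)$. For some $k$ there are unit vectors $x\in(K_{BE}\otimes\mathbb C^k)^t$ and $y\in(K_{BE}\otimes\mathbb C^k)^s$ such that
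$$\langle Fx,y\rangle=1,\qquad\langle ex_j,y_i\rangle=0\quad\text{for all }i,j.$$
Consequently, the direct sum of all model representations is completely isometric.

*Proof.* By Sarason's theorem, $H_B^\infty/BEH^\infty$ acts completely isometrically on $K_{BE}$. Its quotient by $\mathbb Ce$ is $\mathcal Q$. Hahn–Banach gives a norm-one functional on the operators $K_{BE}^t\to K_{BE}^s$ that equals $1$ at $F$ and vanishes on $M_{s,t}\otimes e$. Its singular value decomposition gives $x$ and $y$.

Take $\mathcal M=\operatorname{span}\{x_j\}+BH_k^2$. By (3), each $y_i$ is orthogonal to $\mathcal N$. Hence $\langle\pi_{\mathcal M}(F)P_{\mathcal K}x,P_{\mathcal K}y\rangle=1$. ∎

The last assertion is the version for general $B$ of the distance formulas in [BBH, BS].

## 4. A criterion for maximality

Call a model $\mathcal M\subset H^2_k$ **rigid** if there are rectangular matrix functions $U$ and $\Theta$ such that:

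* $\Theta$ has entries in $A(\mathbb D)$, and $\Theta\Theta^*=1$ on $\mathbb T$;
* the columns of $U$ and of $BU\Theta$ belong to $\mathcal K$;
* the columns of $U$ generate $\mathcal M$ as a closed $A$-module.

**Proposition 2.** If $\mathcal M$ is rigid, then $\pi_{\mathcal M}$ is maximal. Rigid models in $H^2$ that contain an outer function give irreducible representations, and distinct such models give inequivalent ones.

*Proof.* Write $\pi=\pi_{\mathcal M}$.

**Step 1: uniqueness of the dilation.** Let $\sigma$ be a \*-representation of $C(\mathbb T)$ on $\mathcal H\supset\mathcal K$ whose restriction to $A$ compresses to $\pi$. We construct an isometry $J:L_k^2\to\mathcal H$ that fixes $\mathcal K$ pointwise and satisfies $JM_\phi=\sigma(\phi)J$.

Let $u=(u_j)$ list the columns of $U$, and put $F=B\Theta^{\mathsf T}$. Then $F^*F=1$, and $w=Fu$ lists the columns of $BU\Theta$. The projection of $\sigma(F)u$ onto the copies of $\mathcal K$ is $w$, and $\|w\|=\|u\|$. Therefore $\sigma(F)u=w$ and $u=\sigma(F)^*w$.

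For $\phi\in A(\mathbb D)$ we have $\phi F_{sj}\in A$, so
$$\langle\sigma(\phi)u_i,u_j\rangle=\sum_s\langle\sigma(\phi F_{sj})u_i,w_s\rangle=\sum_s\langle\phi F_{sj}u_i,w_s\rangle=\langle\phi u_i,u_j\rangle.$$
By adjoints and density, the outer equality holds for all $\phi\in C(\mathbb T)$. Hence $J(\sum\phi_ju_j)=\sum\sigma(\phi_j)u_j$ defines an intertwining isometry. The closure of its domain is a reducing subspace containing $BH_k^2$, so it is all of $L^2_k$.

For $x=\sum a_ju_j$ with $a_j\in A$, we have $P_{\mathcal K}Jx=P_{\mathcal K}x$. By density this holds for all $x\in\mathcal M$. For $x\in\mathcal K$, equality of norms then gives $Jx=x$.

**Step 2: two inclusions.** With bars denoting complex conjugation, we claim that
$$A\mathcal K\subset\mathcal K+\operatorname{clspan}I\mathcal K,\qquad\bar A\mathcal K\subset\mathcal K+\operatorname{span}\bar I\mathcal K.\tag{4}$$
The first inclusion follows from (3), because $\mathcal K$ generates $\mathcal M$.

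For the second, let $\mathcal L=\operatorname{span}A\bar{\mathcal K}$ and $\mathcal L_0=\operatorname{span}I\bar{\mathcal K}$. Then $\mathcal L/\mathcal L_0$ is a module over $\mathcal Q\cong\mathbb C^n$. Let $f_i\in\mathcal Q$ be the idempotent supported at $z_i$. The space $f_i(\mathcal L/\mathcal L_0)$ is spanned by the classes $f_i[x]$ with $x\in\bar{\mathcal K}$.

On $\mathbb T$, the elements of $\bar{\mathcal K}$ are rational $\mathbb C^k$-valued functions. Any $k+1$ of them therefore satisfy a relation $\sum p_jx_j=0$, where the $p_j$ are polynomials without a common zero. Multiplying by $B$ puts the coefficients in $A$. This gives the nontrivial relation $\sum_j b_ip_j(z_i)f_i[x_j]=0$.

It follows that $\dim\mathcal L/\mathcal L_0\le nk$. But $\bar{\mathcal K}$ has dimension $nk$ and is orthogonal to $\mathcal L_0$. Thus $\mathcal L=\bar{\mathcal K}+\mathcal L_0$, which proves (4).

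**Step 3: maximality.** Let $\rho$ be a unital completely contractive representation of $\mathcal Q$ on $\mathcal K'\supset\mathcal K$ that compresses to $\pi$. Dilate $\rho$, as a representation of $A$, to a \*-representation $\sigma$ of $C(\mathbb T)$, and apply Step 1. Since $\rho(I)=0$, both $J(I\mathcal K)$ and $J(\bar I\mathcal K)$ are orthogonal to $\mathcal K'$. By (4), $\rho(a)\mathcal K\subset\mathcal K$ and $\rho(a)^*\mathcal K\subset\mathcal K$ for all $a\in A$.

**Step 4: scalar models.** Let $T$ be a unitary intertwiner between the representations of rigid models $\mathcal M,\mathcal M'\subset H^2$, each containing an outer function. Step 1 extends $T$ to an isometry of $L^2$ commuting with multiplications. This isometry is $M_\omega$ for a unimodular function $\omega$.

Passing to the generated $A$-modules gives $\omega\mathcal M=\mathcal M'$. Passing to the generated $H^\infty$-modules gives $\omega H^2=H^2$, so $\omega$ is constant. Hence $\mathcal M=\mathcal M'$ and $T$ is scalar. This proves both inequivalence and irreducibility. ∎

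## 5. Three nodes

In this section $n=3$. Define
$$\gamma(x,y)=\langle ex,By\rangle,\qquad x,y\in K_E.$$
We use repeatedly that $IK_E\perp K_E$.

Let $\mathcal O_r$ be the Banach \*-algebra of power series $\sum c_ws^w$ in two noncommuting self-adjoint variables $s_1,s_2$, with norm $\sum|c_w|r^{|w|}$. Such a series can be evaluated at self-adjoint elements of norm at most $r$ in any unital C\*-algebra. After shrinking $r$, a matrix of series with invertible constant term is invertible. Likewise, a self-adjoint matrix of series with positive definite constant term has a square root, which evaluates to the positive square root.

**Proposition 3.** If $Z$ is not balanced, there are $r>0$ and $U,V_1,V_2\in K_E\otimes\mathcal O_r$ such that
$$UU^*=V_1V_1^*+V_2V_2^*\ \text{ on }\mathbb T,\qquad\int_{\mathbb T}e\bar B\,V_l^*U=0\quad(l=1,2).\tag{5}$$
Moreover, let $u_t\in K_E$ be the value of $U$ at $t\in\mathbb R^2$. Then $u_0$ has no zero in $\overline{\mathbb D}$, and the models $\mathbb Cu_t+BH^2$ are distinct for distinct $t$ near $0$.

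### 5.1. Degree two, and the balanced case

Let $m=2$. Put $h_0=q_B/q_E$ and $h_1=Bh_0=p_B/q_E$, and complete these to a basis $h_0,h_1,h_2$ of $K_E$. Write $\gamma_{ij}=\gamma(h_i,h_j)$. Since $eK_E\perp K_E$, we have $\gamma_{i0}=\gamma_{1j}=0$ for all $i,j$.

On $\mathbb T$ we have $\bar h_1=zq_B/p_E$, so
$$\gamma_{01}=\frac1{2\pi i}\oint_{\mathbb T}\frac{e(z)\,dz}{R(z)p_B(z)}.$$
The function $e$ cancels the poles on $Z$, and $e\equiv1$ modulo $p_B$. Thus $\gamma_{01}$ is the divided difference of $1/R$ at the two zeros of $B$, or its derivative if they coincide. Consequently, **$\gamma_{01}=0$ if and only if $Z$ is balanced.**

*Proof of Proposition 3 for $m=2$.* Since $\gamma_{01}\ne0$, we can define
$$X=s_1+is_2,\qquad Y^*=-X^*(\gamma_{02}+\gamma_{22}X)(\gamma_{01}+\gamma_{21}X)^{-1}.$$
Take $U=V_1=h_0+h_1Y+h_2X$ and $V_2=0$. Then
$$\int e\bar B\,U^*U=\gamma_{01}Y^*+\gamma_{02}X^*+\gamma_{21}Y^*X+\gamma_{22}X^*X=0.$$
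Also $u_0=h_0$ has no zero in $\overline{\mathbb D}$. The models are distinct because $K_E\cap BH^2=\mathbb Ch_1$. ∎

*Proof of Theorem A(b) for balanced $Z$.* Take $\mathcal M=\mathbb Ch_0+BH^2$. By (3) and $\gamma_{01}=0$, the functions $h_0$, $Bh_0$ and $B^2h_0=Bh_1$ lie in $\mathcal K$. They form a basis of it.

The contraction $T=\pi_{\mathcal M}(B)$ is therefore isometric on a two-dimensional subspace, so $1-TT^*$ has rank at most one. The positive matrix $[(1-b_i\bar b_j)\mathbf K_{ij}]$ is congruent to $1-TT^*$ and has positive diagonal. Hence
$$\mathbf K_{ij}=\frac{d_i\bar d_j}{1-b_i\bar b_j}\qquad\text{with all }d_i\ne0.$$
The $b_i$ are distinct because $\mathbf K$ is invertible.

The condition in (b) thus says that $\pi_{\mathcal M}$ is contractive on $(W_i)$, so it is necessary. If it holds, Pick's theorem gives a contractive analytic $G$ with $G(b_i)=W_i$, and $G\circ B$ is an interpolant with entries in $H_B^\infty$. So $\pi_{\mathcal M}$ is completely isometric. It is irreducible because no $\mathbf K_{ij}$ vanishes. Hence $C^*_e(\mathcal Q)=M_3$. ∎

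### 5.2. Degree at least three

Let $m\ge3$, so that $K_E\cap BH^2=0$. Let $C$ be the compression of $M_B$ to $K_E$. It is invertible, and $\|C\|<1$ because $\|C^*x\|=\|x\|$ forces $x\in BH^2$. From $e=1-Bg$ we get
$$\gamma(x,y)=\langle\Gamma x,y\rangle,\qquad\Gamma=C^*-C^{-1}=-C^{-1}(1-CC^*).$$
In particular, $\Gamma$ is invertible.

Write $(\cdot,\cdot)$ for the inner product of $\mathbb C^2$. We need the following observation.

**(★)** *If $v_1,v_2\in K_E$ are linearly independent, the Hermitian matrices $G$ with $(Gv,v)=0$ on $\mathbb T$ form a real space of dimension at most one.*

Otherwise their complex span would contain a matrix of rank one. This would give $x\bar y=0$ on $\mathbb T$ for two nonzero rational functions $x,y$.

A *solution* is a pair $(u,v)\in K_E\times K_E^2$ with $v_1,v_2$ linearly independent and
$$|u|^2=|v_1|^2+|v_2|^2\ \text{ on }\mathbb T,\qquad\gamma(u,v_1)=\gamma(u,v_2)=0.\tag{6}$$
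Call it *degenerate* if the numerators $q_Eu,q_Ev_1,q_Ev_2$ have a common zero on the Riemann sphere. Here a zero at infinity means degree less than two.

**Lemma 4.** There is a nondegenerate solution for which $u$ has no zero in $\overline{\mathbb D}$.

*Proof.* Consider data $(w_1,w_2,w_3)\in(\mathbb C^2)^3$ of norm one in $M_{2,1}(\mathcal Q)$ that do not lie on a complex affine line. The positive multiples of such data fill an open set of real dimension $12$.

By normal families, the data have an interpolant $G=a+BG_1$ of norm one. It is nonconstant, so $|a|<1$. Let $\varphi_a$ be the involutive automorphism of the ball of $\mathbb C^2$ exchanging $a$ and $0$. Composition with $\varphi_a$ preserves the open and closed unit balls of $M_{2,1}(H^\infty_B)$. Therefore $F=\varphi_a\circ G=BF_0$ has supremum norm and quotient norm both equal to one.

Take $x,y$ from Lemma 1. Equality in Cauchy–Schwarz gives $y=Fx$ and $|F_0|=1$ almost everywhere on $\mathbb T$. Let $u$ be an outer function with $|u|=|x|$, and put $v=F_0u$. For $h\in H^\infty$,
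$$\langle v_l,Ehu\rangle=\langle y_l,BEhx\rangle=0.$$
Since $u$ is outer, $v_l\in K_E$. Then $\langle u,Eh\rangle=\sum_l\langle v_l,EF_{0,l}h\rangle=0$, so $u\in K_E$. Also $\gamma(u,v_l)=\langle ex,y_l\rangle=0$. Finally, $v_1,v_2$ are independent, because $\varphi_a$ preserves complex affine lines.

After rescaling, we have a solution with $u$ outer, $u(0)=1$, and
$$w_i=\varphi_a\big(b_iv(z_i)/u(z_i)\big).\tag{7}$$

We now count the degenerate solutions with $u(0)=1$. If $\zeta$ is a finite common zero, then $\operatorname{span}(v_1,v_2)=\delta_\zeta^\perp$. By (6), $u\in\mathbb C\Gamma^{-1}\delta_\zeta$, so $\zeta$ determines $u$. The same holds for $\zeta=\infty$, using the leading coefficient in place of evaluation.

For finite $\zeta$, the condition $u\perp\delta_\zeta$ gives $\langle\Gamma^{-1}\delta_\zeta,\delta_\zeta\rangle=0$. This polynomial in $\zeta,\bar\zeta$ is nonzero, since its coefficients are the entries of the form $\langle\Gamma^{-1}\cdot,\cdot\rangle$ in a basis. So $\zeta$ ranges over a set of real dimension at most one.

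For fixed $\zeta$, write $v=Mv^\zeta$, where $v^\zeta$ is a fixed basis of $\operatorname{span}(v_1,v_2)$. By (★), $M^*M$ ranges over a set of dimension at most one. It determines $M$ up to a factor in the four-dimensional group $U(2)$.

The normalised degenerate solutions thus form a semialgebraic set of dimension at most $1+1+4=6$. Semialgebraic maps do not increase dimension [BCR]. Allowing for $a$ and a positive scalar, (7) shows that these solutions account for data of dimension at most $6+4+1<12$.

Some data therefore give a nondegenerate solution with $u$ outer. By (6), a zero of $u$ on $\mathbb T$ would be a common zero, so $u$ has none. ∎

Fix this solution. Let $\mathcal R$ be the five-dimensional space of real trigonometric polynomials of degree at most two, divided by $|q_E|^2$. The linearisation of (6) is the real-linear map $D:K_E^3\to\mathcal R\oplus\mathbb C^2$ given by
$$D(\dot u,\dot v)=\Big(2\operatorname{Re}\big[(\dot v,v)-\dot u\bar u\big],\ \big(\gamma(\dot u,v_l)+\gamma(u,\dot v_l)\big)_{l=1,2}\Big).$$

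**Lemma 5.** The map $D$ is onto. Its kernel contains vectors $\xi_1,\xi_2$ whose $\dot u$-components are real-linearly independent modulo $\mathbb Cu$.

*Proof.* Put $F=Bv/u\in A^2$. For $(\dot u,\dot v)\in\ker D$ and $a\in\mathbb C^2$, define
$$\hat u=\dot u+(F,a)u,\qquad\hat w=B\dot v+ua,\qquad\hat F=(\hat w-F\hat u)/u.$$
Then $\hat F\in a+BA(\mathbb D)^2\subset A^2$. The vanishing of the first component of $D$ gives $\operatorname{Re}(\hat w,Fu)=\operatorname{Re}(\hat u\bar u)$. Since $|F|=1$, this says
$$\operatorname{Re}(\hat F,F)=0\quad\text{on }\mathbb T.\tag{8}$$
The second component, together with $I=\mathbb Ce+BEA(\mathbb D)$, gives
$$\langle f\hat u,F_lu\rangle+\langle fu,\hat w_l\rangle=0\qquad(f\in I,\ l=1,2).\tag{9}$$
Here the terms involving $a$ vanish because $IK_E\perp K_E$.

Consider the real-linear map $\ker D\oplus\mathbb C^2\to\mathcal Q^2$ taking $(\dot u,\dot v,a)$ to the class of $\hat F$. The functional $G\mapsto\operatorname{Re}\int(G,F)|u|^2$ is well defined on $\mathcal Q^2$ by (6), and it is positive at $F$. By (8), it annihilates the range of our map. The range therefore has real dimension at most $11$.

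Suppose that both entries of $\hat F$ lie in $I$. Take $f=\hat F_l$ in (9), sum over $l$, and substitute $\hat w=\hat Fu+F\hat u$. This gives
$$0=\int(\hat F,F)\,2\operatorname{Re}(\hat u\bar u)+\int|\hat F|^2|u|^2.$$
Taking real parts and using (8), we get $\hat F=0$. Hence $a=0$ and $(\dot u,\dot v)=\psi\cdot(u,v)$ for the rational function $\psi=\dot u/u$. By nondegeneracy, $\psi$ has no pole on the sphere, so it is constant. The kernel of our map therefore has real dimension at most two.

Consequently $\dim\ker D+4\le11+2$. The domain and target of $D$ have dimensions $18$ and $9$, so $D$ is onto and $\dim\ker D=9$.

If $(0,\dot v)\in\ker D$, then $\dot v_l\in(\Gamma u)^\perp=\operatorname{span}(v_1,v_2)$. So $\dot v=Mv$, where $((M+M^*)v,v)=0$. By (★), such vectors form a space of dimension at most five. The $\dot u$-components of $\ker D$ therefore form a space of dimension at least four, which proves the last assertion. ∎

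*Proof of Proposition 3 for $m\ge3$.* Write $(U,V_1,V_2)=(u,v_1,v_2)+\Xi$, with
$$\Xi\in K_E^3\otimes\mathcal O_r=K_E^3\otimes_{\mathbb R}(\mathcal O_r)_{sa}.$$
The equations (5) take values in $(\mathcal R\oplus\mathbb C^2)\otimes_{\mathbb R}(\mathcal O_r)_{sa}$. They have the form $(D\otimes1)\Xi+Q(\Xi)=0$, where $Q$ is homogeneous quadratic with bounds independent of $r$.

Let $D^+$ be a right inverse of $D$. For small $r$, the contraction principle, applied on a ball of radius $O(r)$, solves
$$\Xi=\xi_1s_1+\xi_2s_2-(D^+\otimes1)Q(\Xi).$$
The solution satisfies (5). It has zero constant term and linear term $\xi_1s_1+\xi_2s_2$. By Lemma 5, the map $t\mapsto\mathbb Cu_t$ into projective space is an immersion at $0$, so it is injective near $0$. Since $K_E\cap BH^2=0$, the corresponding models are distinct. ∎

## 6. Proofs of Theorem A(c) and Corollary C

**Step 1: $Z$ contains a triple that is not balanced.** Only the case $m=2$, $n\ge4$ needs an argument. Suppose that $\{z_1,z_2,z_3\}$ and $\{z_1,z_2,z_4\}$ are both balanced. Put $\ell_j=(z-z_j)(1-\bar z_jz)$.

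Both functions $R$ are congruent to nonzero constants modulo $p_B$. Dividing them shows that $p_B$ divides $\ell_3-c\ell_4$ for some $c\in\mathbb C$. This polynomial is nonzero and has degree at most two, so it is a constant multiple of $p_B$. Hence, on $\mathbb T$, the function
$$(\ell_3-c\ell_4)/z=|z-z_3|^2-c|z-z_4|^2$$
has no zeros and has winding number one. But its imaginary part either has constant sign or vanishes identically, a contradiction.

**Step 2: maximal representations of every size.** Apply Proposition 3 to such a triple. We may use the function $e$ belonging to the full set $Z$, since it also serves for the triple.

Let $X=(X_1,X_2)$ be self-adjoint $k\times k$ matrices. If their norms are below a small constant independent of $k$, then $U_X=U(\cdot,X)$ is invertible on $\overline{\mathbb D}$. Its columns then generate the model
$$\mathcal M_X=U_X\mathbb C^k+BH^2_k.$$
These columns lie in $K_E\otimes\mathbb C^k$, and hence in $\mathcal K$. By (3) and (5), the columns of $BV_{l,X}$ also lie in $\mathcal K$. The function $\Theta=U_X^{-1}[V_{1,X}\ V_{2,X}]$ satisfies $\Theta\Theta^*=1$. So $\mathcal M_X$ is rigid, and its representation is maximal.

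Let $T$ be the column $(\int\bar\epsilon_jU)_{j=1}^m$ over $\mathcal O_r$. Its constant term is nonzero, because $u_0\notin BH^2$. The projection belonging to $\mathcal M_X$ is the value at $X$ of $P=T(T^*T)^{-1}T^*$.

After shrinking $r$, formula (2) therefore defines a homomorphism $\pi:\mathcal Q\to M_n(\mathcal O_r)$ whose values $\pi_X$ at self-adjoint matrices of norm at most $r$ are all maximal. By Propositions 2 and 3, we may also assume that the representations $\pi_t$, for $t\in(-r,r)^2$, are irreducible and pairwise inequivalent.

**Step 3: recovering the parameters.** Let $\nu$ be the first column of $\mathbf K^{1/2}$, multiplied on the right by $\mathbf K_{11}^{-1/2}$. Then $\nu^*\nu=1$. After evaluation in any C\*-algebra, $\nu\nu^*$ is the range projection of the idempotent $\pi(f_1)^*$. It therefore belongs to the C\*-algebra generated by $\pi(\mathcal Q)$.

For each self-adjoint \*-polynomial $w$ in elements of $\mathcal Q$, put
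$$y_w=\nu^*w(\pi)\nu\in\mathcal O_r.$$
Inequivalent irreducible representations have different vector states. So the real-analytic functions $t\mapsto y_w(t)$ separate the points of $(-r,r)^2$.

Two of these functions have independent differentials at some point $t^0$. Otherwise, near a regular point of one of them, all the others would be constant along its level curve.

Re-expand all series about $t^0$, which becomes the new origin. Taking real affine combinations, we obtain self-adjoint $w_1,w_2$ with
$$y_{w_l}=s_l+S_l(s_1,s_2),$$
where $S_l$ is self-adjoint and has only terms of degree at least two. By irreducibility, we can also choose \*-polynomials $w_1',\dots,w_n'$ such that
$$\Omega=[\,w_1'(\pi)\nu\ \cdots\ w_n'(\pi)\nu\,]$$
has invertible constant term.

**Step 4: the quotient.** Let $c_1,c_2$ be the generators of $\mathcal C$. Evaluate all series at $X=(\eta c_1,\eta c_2)$. Choose $\eta>0$ so small that $\Omega$ is invertible, and that $S=(S_1,S_2)$ is $\frac14$-Lipschitz on self-adjoint pairs of norm at most $2\eta$.

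Let $\mathfrak B=C^*(\pi_X(\mathcal Q))\subset M_n(\mathcal C)$. Since $\nu\nu^*\in\mathfrak B$, the set $\mathcal D=\nu^*\mathfrak B\nu$ is a unital C\*-subalgebra of $\mathcal C$. It contains both components of $Y=X+S(X)$.

The map $X'\mapsto Y-S(X')$ is a strict contraction of the ball of self-adjoint pairs of radius $2\eta$. Its fixed point is $X$, and its iterates starting at $0$ lie in $\mathcal D^2$. Hence $\mathcal D=\mathcal C$. It follows that $\nu\mathcal C\nu^*\subset\mathfrak B$, and so
$$\mathfrak B\supset\Omega M_n(\mathcal C)\Omega^*=M_n(\mathcal C).$$

The finite-dimensional representations $\tau$ of $\mathcal C$ determine its norm. To see this, compress the generators to finite-dimensional subspaces and take strong limits. Each $\pi_{\tau(X)}$ is maximal by Step 2, and so extends to $C^*_e(\mathcal Q)$. Thus, for every \*-polynomial $w$,
$$\|w(\pi_X)\|=\sup_\tau\|w(\pi_{\tau(X)})\|\le\|w\|_{C^*_e(\mathcal Q)}.$$
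Therefore $\pi_X$ extends to a \*-homomorphism of $C^*_e(\mathcal Q)$ onto $M_n(\mathcal C)$.

For each $k$, the algebra $\mathcal C$ has continuum many inequivalent irreducible representations of dimension $k$. They give inequivalent irreducible maximal representations of dimension $nk$, which are boundary representations.

Finally, $\mathcal C$ maps onto the full group C\*-algebra $C^*(\mathbb Z_2*\mathbb Z_3)$. This contains $C^*(\mathbb F_2)$, which is not exact by a theorem of Wassermann. Exactness passes to subalgebras and, by Kirchberg's theorem, to quotients; see [BO]. So $C^*_e(\mathcal Q)$ is not exact. ∎

**Proof of Corollary C.** Here we allow $N<n$ again. Suppose that a family of representations of dimension at most $d$ determines all matrix norms. Then $C^*_e(\mathcal Q)$ is a quotient of a subalgebra of a product of matrix algebras of size at most $d$. Its irreducible representations therefore have dimension at most $d$. This is impossible in case (c).

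If $2\le N<n$, the kernels (1) give representations of dimension at most $N+1$. They do not suffice, because $N+\min(m,N)\ge N+2$.

If $\dim\mathcal Q\le2$, their direct sum is isometric by [R], and hence completely isometric by Section 2. For balanced $Z$, one of these kernels suffices by Section 5.1. ∎

## 7. Proof of Theorem B

**Lemma 6.** Let $n\ge m+2$. For a dense set of $k$-dimensional subspaces $\mathcal W\subset K_B\otimes\mathbb C^k$, the model $\mathcal W\oplus BH_k^2$ is rigid.

*Proof.* Define $\Lambda_1,\Lambda_2:K_E\to K_B$ by
$$\Lambda_1u=P_{K_B}u,\qquad\Lambda_2u=P_{K_B}(\bar eBu).$$
Since $eK_B+BEH^2=EH^2$ by (3), we have $\Lambda_2u=0$ exactly when $Bu\in K_E$. Thus
$$\ker\Lambda_1=p_B\mathcal P_{n-m}/q_E,\qquad\ker\Lambda_2=q_B\mathcal P_{n-m}/q_E.$$
The intersection of these kernels has dimension $\max(n-2m,0)$. So the spaces $\mathcal E_j=\operatorname{ran}\Lambda_j^*$ have dimension $m$, and
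$$\dim(\mathcal E_1\cap\mathcal E_2)=\max(2m-n,0)\le m-2.$$

Tensor these maps with the identity of $\mathbb C^k$, and put
$$L_1=\Lambda_1^*\mathcal W^\perp,\qquad L_2=\Lambda_2^*\mathcal W,\qquad\mathcal U=(K_E\otimes\mathbb C^k)\ominus(L_1+L_2).$$
Each $u\in\mathcal U$ satisfies $u\in\mathcal M$ and $Bu\perp e\mathcal W$. By (3), both $\mathcal U$ and $B\mathcal U$ lie in $\mathcal K$.

The values of $\mathcal U$ at $\zeta\in\overline{\mathbb D}$ fail to span $\mathbb C^k$ exactly when
$$\delta_\zeta\otimes\xi=\lambda_1+\lambda_2\quad\text{for some }\xi\ne0\text{ and }\lambda_j\in L_j.\tag{10}$$
Temporarily let $L_j\subset\mathcal E_j\otimes\mathbb C^k$ vary independently, with dimensions $(m-1)k$ and $k$ respectively. Since $q_B(\zeta)\ne0$, we have $\delta_\zeta\notin\mathcal E_2$, so $\lambda_1\ne0$ in (10). We count complex dimensions in two cases.

* If $\lambda_2=0$, then $p_B(\zeta)=0$. Up to scalars, $\lambda_1$ ranges over a set of dimension $k-1$. For each choice, the condition $\lambda_1\in L_1$ has codimension $k$.
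* If $\lambda_2\ne0$, let $\bar\zeta$ range over all of $\mathbb C$. Up to a common scalar, the pairs $(\lambda_1,\lambda_2)$ range over a constructible set of dimension at most $1+(k-1)+(m-2)k<mk$. For each choice, the conditions $\lambda_j\in L_j$ have total codimension $mk$.

The pairs $(L_1,L_2)$ satisfying (10) for some $\zeta\in\overline{\mathbb D}$ therefore lie in a proper algebraic subset of the product of the two Grassmannians.

In a graph chart, $\mathcal W$ has a matrix coordinate $T$, and $\mathcal W^\perp$ has coordinate $-T^*$. A nonzero polynomial in two independent matrices cannot vanish at $(-T^*,T)$ for an open set of $T$. Hence, for a dense set of $\mathcal W$, the values of $\mathcal U$ span $\mathbb C^k$ at every point of $\overline{\mathbb D}$.

For such $\mathcal W$, let the columns of $U$ be a basis of $\mathcal U$. The $k\times k$ minors of $U$ have no common zero in $\overline{\mathbb D}$, so $U$ has a right inverse over $A(\mathbb D)$. The closed $A$-module generated by $\mathcal U$ therefore contains $BH_k^2$.

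Evaluation at a zero of $B$ shows that $\dim\Lambda_1\mathcal U\ge k$, so $\Lambda_1\mathcal U=\mathcal W$. Thus $\mathcal U$ generates the model, which is rigid with $\Theta=1$. ∎

**Proof of Theorem B.** Let $w$ be a \*-polynomial in elements of $\mathcal Q$. By Lemma 6, Proposition 2 and continuity in $P$,
$$\|w(\pi_P)\|\le\|w\|_{C^*_e(\mathcal Q)}\tag{11}$$
for every projection $P\in M_m(M_k)$ of rank $k$.

Adjoining a projection in $M_m(\mathbb C)$ of rank $0$ or $2$ as a direct summand changes $\operatorname{rank}P-k$ by $-1$ or $+1$. Every finite-dimensional $P$ is therefore a direct summand of one for which this difference is zero. So (11) holds for all finite-dimensional $P$.

The finite-dimensional representations of $G^{nc}_m$ determine its norm, by the following form of Choi's argument [Ch]. Given a representation of $\mathbf P$, compress its entries to a finite-dimensional subspace. This gives a positive contraction $T$, and hence a projection
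$$\begin{pmatrix}T&(T-T^2)^{1/2}\\(T-T^2)^{1/2}&1-T\end{pmatrix}.$$
As the subspace increases, these projections converge strongly to $\mathbf P\oplus(1-\mathbf P)$.

It follows that (11) holds for $\mathbf P$. By Lemma 1, it also follows that $\pi_{\mathbf P}$ is completely isometric. The universal property of the envelope gives the reverse of (11). Hence $C^*(\pi_{\mathbf P}(\mathcal Q))=C^*_e(\mathcal Q)$.

For the last assertion, let $Z$ be balanced. The operator $1-\pi_{\mathcal M}(B)\pi_{\mathcal M}(B)^*$ has rank one for the model of Section 5.1, and rank two for $\mathcal M=H^2$. Thus $C^*(\pi_{\mathbf P}(\mathcal Q))$ has two inequivalent three-dimensional representations, whereas $C^*_e(\mathcal Q)=M_3$. ∎
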